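\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tMat}{\widetilde{\mathrm{Mat}}}
\newcommand{\Matrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
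\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Hecke operators on period functions\\ and on the domain of the transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uhlenbruch represented the Hecke operators of prime index on period functions for $\Gamma_0(n)$ by finite sums of nonnegative matrices. Period functions are fixed points of Mayer's transfer operator $\cL_s$. We extend the representation to the whole space on which $\cL_s$ acts, for all Hecke correspondences, all subgroups of finite index and all real weights. The extension satisfies an intertwining relation with $1-\cL_s$, and it gives a Hecke equivariant form of Mayer's formula for the Selberg zeta function. We also prove that intertwining cannot be improved to commutation.
\end{abstract}

\section{Introduction}

In \cite[Proposition 5.10]{Mu06} M\"uhlenbruch determined how the Hecke operators of prime index act on the period functions of weight zero Maass cusp forms for $\Gamma_0(n)$. Fraczek, Mayer and M\"uhlenbruch \cite{FMM07}, building on \cite{HMM05}, then realized the Hecke algebra on these functions. Period functions are eigenfunctions of the transfer operator, and those of cusp forms exist only for a discrete set of parameters $s$. Our purpose is to relate the Hecke operators to the transfer operator itself, for all $s$, and to compute their traces from it.

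\smallskip

We use the following notation. The set of integer $2\times2$ matrices of determinant $m\in\N$ is $\Mat_m$, and $\Mat_m^+$ consists of those with nonnegative entries. We put $\Gamma(1)=\Mat_1$ and
\[
T=\Matrix1101,\qquad T'=\Matrix1011,\qquad S=\Matrix0{-1}10,\qquad J=\Matrix0110 .
\]
The entries of the matrix under discussion are always called $\Matrix abcd$. Let
\[
S_m=\{M\in\Mat_m;\ a>c\ge0,\ d>b\ge0\},\qquad X_m=\{M\in S_m;\ c=0\}.
\]
The slash action is $(f|_sM)(z)=|\det M|^s(cz+d)^{-2s}f(Mz)$. Vectors are rows, and \emph{all operators act from the right}.

A subgroup of finite index with a multiplier system of weight $k\in\R$ is described by a unitary representation $\rho$. A Hecke operator $\cH_\tau$ of degree $m$ is described by a matrix valued function $\tau$ (see \S\ref{s:kernels}). Call $M\in\Mat_m$ \emph{nonsplit} if $\tr M>2\sqrt m$ and $(\tr M)^2-4m$ is not a square. Let $N(M)>1$ be the ratio of its eigenvalues. Put $\ell(M)=\log N(M_0)$, where $\pm M_0$ generate the centralizer of $M$ in $\Gamma(1)$. Selberg's Dirichlet series for $\cH_\tau$ is
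\begin{equation}\label{Xi}
\Xi_\tau(s)=\sum_{\{M\}}\tr\tau(M)\,\frac{\ell(M)\,N(M)^{-s}}{1-N(M)^{-1}},
\end{equation}
summed over the nonsplit $\Gamma(1)$-conjugacy classes in $\Mat_m$. For the identity operator it is the logarithmic derivative of the Selberg zeta function $Z(s)$.

\smallskip

Our main result is Theorem~\ref{main}. It gives an operator $\cA_s$ on the domain of $\cL_s$, a sum of $2|S_m|$ slash operators, which restricts to the Hecke operator on period functions. With a second explicit operator $\cB_s$ and with $\cL_s'=\partial_s\cL_s$ it satisfies
\begin{gather*}
\cA_s(1-\cL_s)=(1-\cL_s)\cB_s,\\
\Xi_\tau(s)=-\tr\big(\cL_s'(1-\cL_s)^{-1}\cA_s\big)+\text{an explicit finite sum}.
\end{gather*}
The theorem also expresses the residue of $\Xi_\tau$ at every point of $\C$ through the trace of the Hecke operator on a finite dimensional space of generalized period functions. Proposition~\ref{auto} describes this Hecke module by cusp forms and Eisenstein series, outside an explicit discrete set of real points. Theorem~\ref{nogo} shows that no finite sum of slash operators involving primitive matrices of determinant $\pm m$, $m>1$, commutes with $\cL_s$. So the second operator is necessary.

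The algebra is done in \S\ref{s:matrices}, the period integral is treated in \S\ref{s:forms}, and the transfer operator in \S\ref{s:transfer}. The results are proved in \S\ref{s:main}.

\smallskip

For the identity operator our trace identity is the logarithmic derivative of the formula $Z(s)=\det(1-\cL_s)$ of Mayer \cite{Ma91} and Chang--Mayer \cite{CM01}. The set $S_m$ is due to Merel \cite{Me94}. That one sum of matrices serves for many groups and double cosets is known for modular symbols \cite{Me94} and for period polynomials \cite{PP13}. The idea of deriving a trace formula from such a sum is Zagier's, and was carried out for holomorphic forms by Popa and Zagier \cite{PZ20}. Series of the type (\ref{Xi}) and their residues have been studied with the Selberg trace formula in \cite{AT90} and \cite{CL01}. What is new here is their expression by the transfer operator and period functions. The proof of Theorem~\ref{main} does not use the Selberg trace formula.

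\section{On nonnegative matrices}\label{s:matrices}

\subsection{Chains and formal series}

For $M\in S_m$ we have $m\ge ad-(a-1)(d-1)$, that is,
\begin{equation}\label{small}
\tr M\le m+1 .
\end{equation}
In particular $S_m$ is finite. For $M\in\Mat_m^+$ put $I_M=M^{-1}[-\infty,0]=[-d/c,-b/a]$. We say that intervals \emph{tile} $[-\infty,0]$ if they cover it and have disjoint interiors. The first lemma is known from \cite{Me94,HMM05}.

\begin{lem}\label{chain}
For $A\in\Mat_m$ the intervals $I_B$ with $B\in S_m\cap\Gamma(1)A$ tile $[-\infty,0]$.
\end{lem}

\begin{proof}
Let $B\in S_m\cap\Gamma(1)A$ have rows $v,w$. The matrices of the coset with first row $w$ have second row $nw-v$, $n\in\Z$. If $c>0$, exactly one of them lies in $S_m$, namely the one with $n=\lceil a/c\rceil\ge2$. Call it the successor of $B$. Its interval adjoins $I_B$ on the left. In the same way $B$ has a unique predecessor if $b>0$. So $S_m\cap\Gamma(1)A$ splits into chains which begin with $b=0$ and end in $X_m$. The coset meets $X_m$ exactly once, so there is exactly one chain.
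\end{proof}

A nonsingular nonnegative integer matrix is a product of two such matrices in only finitely many ways. Hence the formal, possibly infinite, linear combinations of such matrices form a ring. In this ring put
\[
G=\sum_{M\in\Mat_m^+}M,\qquad H=\sum_{M\in S_m}M,\qquad H^*=\sum_{M\in S_m}M^{\mathrm{tr}},\qquad U=1-T-T'.
\]
These four elements commute with $J$. A subscript $\infty$ denotes the part of a sum with $c=0$. The next lemma rests on the factorization of nonnegative matrices used by Raney \cite{Ra73}. The identity $HU=UH^*$ was proved in another way in \cite{Mu04}.

\begin{lem}\label{raney}
We have $UG=H$, $HU=UH^*$ and $H_\infty(1-T)=(1-T)H_\infty^*$. Every element of $\Mat_m^+$ has the form $wB$ with $B\in S_m$ and $w$ a word in $T,T'$.
\end{lem}

\begin{proof}
Comparing the two rows of a matrix shows that
\[
\Mat_m^+=T\,\Mat_m^+\ \sqcup\ T'\,\Mat_m^+\ \sqcup\ S_m .
\]
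This gives $UG=H$ and, by induction on the sum of the entries, the last assertion. Transposition gives $GU=H^*$, so $HU=UGU=UH^*$. Taking upper triangular parts gives the third identity.
\end{proof}

Now put $X=\sum_{n\ge1}T^n$ and
\begin{equation}\label{formal}
\begin{gathered}
\mathsf L=JX,\qquad \mathsf A=(1+J)HT,\\
\mathsf B=H_\infty T+(1-T)(H^*-H_\infty^*+JH^*)X .
\end{gathered}
\end{equation}
All matrices in the factor preceding $X$ in $\mathsf B$ have $c>0$.

\begin{lem}\label{lift}
We have $\mathsf A(1-\mathsf L)=(1-\mathsf L)\mathsf B$ and $\sum_{j\ge1}\mathsf L^j\mathsf A=JTGT+T'GT$.
\end{lem}

\begin{proof}
Let $K=(1-\mathsf L)(1-T)=1-(1+J)T$. From $(1+J)T(1+J)=(1+J)(T+T')$ we get
\[
K(1+J)=(1+J)U,\qquad (1+J)TK=(1+J)UT .
\]
Hence $\mathsf AK=(1+J)HUT=(1+J)UH^*T=K(1+J)H^*T$. Right multiplication by $(1-T)^{-1}=1+X$ yields
\[
\mathsf A(1-\mathsf L)=(1-\mathsf L)(1-T)(1+J)H^*X .
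\]
This is the first identity, because $(1-T)H^*_\infty X=H_\infty(1-T)X=H_\infty T$.

Next, $\mathsf A=(1+J)UGT=(1-\mathsf L)(1-T)(1+J)GT$. Multiply from the left by $\sum_{j\ge1}\mathsf L^j$ and use $\mathsf L(1-T)=JT$ to obtain the second identity.
\end{proof}

\subsection{Reduced matrices}

Call $M\in\Mat_m$ \emph{reduced} if its entries are positive and $|b-c|<d-a$. Equivalently, $\tr M>2\sqrt m$, the attracting fixed point $x_M$ lies in $(0,1)$, and the other fixed point is less than $-1$. To see this, evaluate $cx^2+(d-a)x-b$ at $0$ and $\pm1$, noting that $c>0$ exactly when the attracting fixed point is the larger one.

\begin{lem}\label{reduced}
All elements of $T'\Mat_m^+T$ are reduced. Every reduced $M$ with $\tr M>m+1$ is nonsplit and lies in $T'\Mat_m^+T$.
\end{lem}

\begin{proof}
If $0<a\le\min(b,c)$, then $d>bc/a\ge b+c-a$. It follows that $T'\Mat_m^+T$ is the subset of $\Mat_m$ defined by $0<a\le\min(b,c)$, and that $d-a>|b-c|$ on it.

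Let $M$ be reduced. If $c<a$, then $b<d$ and $M\in S_m$. If $b<a$, then $M^{\mathrm{tr}}\in S_m$. In both cases (\ref{small}) holds. If $M$ has square discriminant, its eigenvalues are positive integers with product $m$, and (\ref{small}) holds again.
\end{proof}

For reduced $M$ define $\varepsilon(M)=1$ if $M$ is nonsplit and not in $T'\Mat_m^+T$. Define $\varepsilon(M)=-1$ if $M\in T'\Mat_m^+T$ has square discriminant, and $\varepsilon(M)=0$ in all other cases. By the lemma, $\varepsilon$ is supported on the finitely many reduced matrices of trace at most $m+1$.

\begin{lem}\label{length}
For a nonsplit conjugacy class $\mathcal C\subset\Mat_m$,
\[
\ell(\mathcal C)=-2\sum_{\substack{M\ \mathrm{reduced}\\ M\in\mathcal C}}\log x_M\ -\ 2\sum_{\substack{M\ \mathrm{reduced}\\ JMJ\in\mathcal C}}\log x_M .
\]
\end{lem}

\begin{proof}
This is classical reduction theory. The attracting fixed point maps $\mathcal C$ bijectively onto a $\Gamma(1)$-orbit $\mathcal O$ of quadratic irrationals. By Galois' theorem the reduced matrices correspond to the purely periodic continued fractions. Choose one, $x_0=[0;\overline{n_1,\dots,n_r}]\in\mathcal O$, with $r$ the least even period. Define its shifts by $x_{j-1}=JT^{n_j}x_j$. By Serret's theorem with parity, the purely periodic numbers in $\mathcal O$ are $x_0,x_2,\dots,x_{r-2}$, and those in $J\mathcal O$ are $x_1,x_3,\dots,x_{r-1}$. Neither list has repetitions. The stabilizer of $x_0$ is generated by $\pm M_0$, where $M_0=JT^{n_1}\cdots JT^{n_r}$. Finally, $N(M_0)^{-1}=M_0'(x_0)=\prod_{j<r}x_j^2$.
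\end{proof}

\section{Vector valued cusp forms and their period functions}\label{s:forms}

\subsection{Hecke kernels}\label{s:kernels}

Fix $k\in\R$. Let $\tMat_m$ be the set of pairs $(A,\theta)$, where $A\in\Mat_m$ and $\theta$ is a continuous branch of $\arg(cz+d)$ on the upper half plane $\HH$. The product is $(A,\theta)(A',\theta')=(AA',\theta\circ A'+\theta')$. A matrix written without $\theta$ carries the principal branch. This lift is multiplicative on nonnegative matrices, since there $\theta$ tends to $0$ on the positive real axis.

Fix a unitary representation $\rho$ of the group $\tMat_1$ on $V=\C^\mu$ with $\rho(-I,\pi)=e^{i\pi k}$.

\begin{defn}
A \emph{Hecke kernel} of degree $m$ is a map $\tau:\tMat_m\to\C^{\mu\times\mu}$ with $\tau(gAh)=\rho(g)\tau(A)\rho(h)$ for all $g,h\in\tMat_1$.
\end{defn}

A kernel is bounded, because $\Gamma(1)\backslash\Mat_m$ is finite. For nonsplit $M$ the principal branch is the one that tends to $0$ at the fixed points. This property is preserved by conjugation, so the terms of (\ref{Xi}) are well defined.

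For $u:\HH\to V$ put $u[A]_\tau=e^{-ik\theta}(u\circ A)\,\tau(A,\theta)$, which does not depend on $\theta$. Let $\Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x$. The space $S(\rho,s)$ of \emph{cusp forms} consists of the solutions of $\Delta_ku=s(1-s)u$ which satisfy $u[g]_\rho=u$ for $g\in\Gamma(1)$ and decay exponentially as $y\to\infty$. The \emph{Hecke operator} of $\tau$ is
\[
u\cH_\tau=\sum_{A\in\Gamma(1)\backslash\Mat_m}u[A]_\tau .
\]
It preserves $S(\rho,s)$. For kernels of degrees $m_1,m_2$ we have $\cH_{\tau_1}\cH_{\tau_2}=\cH_{\tau_1*\tau_2}$, where
\[
(\tau_1*\tau_2)(C)=\sum_{A\in X_{m_2},\ CA^{-1}\in\tMat_{m_1}}\tau_1(CA^{-1})\,\tau_2(A).
\]

\textit{Remark.}
Let $\Gamma\ni-I$ have finite index in $\Gamma(1)$, with right coset representatives $\alpha_1,\dots,\alpha_\mu$. Let $\chi$ be a unitary character of its preimage $\tilde\Gamma$ with $\chi(-I,\pi)=e^{i\pi k}$, extended by zero. A linear combination of double coset operators is given by a function $\varphi$ on $\tMat_m$ with $\varphi(gAh)=\chi(g)\varphi(A)\chi(h)$ for $g,h\in\tilde\Gamma$. Pass from a scalar form to the vector of its translates by the $\alpha_i$, as in \cite{Mu06}. The operator then becomes $\cH_\tau$, with
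\begin{equation}\label{induced}
\rho(g)_{ij}=\chi(\alpha_ig\alpha_j^{-1}),\qquad \tau(A)_{ij}=\varphi(\alpha_iA\alpha_j^{-1}).
\end{equation}
This includes the Hecke operators of any index, the Atkin--Lehner operators, and the Hecke operators of half integral weight.

\subsection{The period integral}

For $V$-valued functions of a real or complex variable write $\psi\|_\tau A=(\psi|_sA)\,\tau(A)$, and write $\|$ for $\|_\rho$. A holomorphic function $\psi$ on $(0,\infty)$ is \emph{period like} if $\psi\|U=0$.

We use a version of the period integral of Lewis and Zagier \cite{LZ01}; for real weight see \cite{Mu03,BCP24}. Put
\begin{gather*}
R_\zeta(z)=y^s(\zeta-z)^{-s+k/2}(\zeta-\bar z)^{-s-k/2},\\
\eta(u,v)=u\,{*dv}-v\,{*du}+ik\,uv\,\frac{dy}{y},
\end{gather*}
where $*dx=dy$ and $*dy=-dx$. Differentiation gives
\[
d\eta(u,v)=y^{-2}(v\Delta_ku-u\Delta_{-k}v)\,dx\wedge dy .
\]
For real $\zeta$, the function $R_\zeta$ is a constant multiple of the weight $-k$ translate of $y^s$ by $\Matrix0{-1}1{-\zeta}$. So $\eta(u,R_\zeta)$ is closed if $\Delta_ku=s(1-s)u$. For $u\in S(\rho,s)$, each $u[A]_\tau$ and its derivatives decay exponentially at every cusp. Hence the integrals of $\eta(u[A]_\tau,R_\zeta)$ along geodesics between cusps converge and are additive.

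\begin{defn}
The \emph{period function} of $u\in S(\rho,s)$ is $Pu(\zeta)=\int_0^{i\infty}\eta(u,R_\zeta)$.
\end{defn}

This function is smooth on $\R$ and holomorphic for $\re\zeta>0$.

\begin{lem}\label{equiv}
For $A\in\Mat_m$ and real $\zeta$ with $c\zeta+d>0$,
\[
(Pu\|_\tau A)(\zeta)=\int_{A^{-1}0}^{A^{-1}\infty}\eta(u[A]_\tau,R_\zeta).
\]
In particular $Pu$ is period like.
\end{lem}

\begin{proof}
From $A^*(dy/y)=dy/y+2\,{*d\theta}$ we get
\[
A^*\eta(u,v)=\eta(e^{-ik\theta}u\circ A,\ e^{ik\theta}v\circ A).
\]
From $A\zeta-Az=m(\zeta-z)/((c\zeta+d)(cz+d))$ we get
\[
m^s(c\zeta+d)^{-2s}e^{ik\theta(z)}R_{A\zeta}(Az)=R_\zeta(z).
\]
Here the branches agree because $\theta(z)\to0$ as $z\to\zeta$. Substituting $z\mapsto Az$ proves the formula. For $\tau=\rho$ and $A=T',T$ the paths run from $0$ to $-1$ and from $-1$ to $\infty$. Hence $Pu\|(T+T')=Pu$.
\end{proof}

The next lemma is the injectivity in the Lewis correspondence (compare \cite{LZ01,DH07,BCP24}). We include a proof in our normalization.

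\begin{lem}\label{inj}
Let $\re s>0$ and $s\pm k/2\notin\{0,-1,-2,\dots\}$. If $Pu=0$ on $(0,\infty)$, then $u=0$.
\end{lem}

\begin{proof}
Lemma~\ref{equiv} with $A=S$ shows that $Pu=0$ on $\R$. Put $r(t)=(t-i)^{-s+k/2}(t+i)^{-s-k/2}$. Then
\[
-Pu(\zeta)=\int_0^\infty\big(\alpha(y)\,r'(\zeta/y)+\beta(y)\,r(\zeta/y)\big)\frac{dy}y,
\]
where $\alpha=y^{-s}u(iy)$ and $\beta=y^{-s}(y\partial_xu-iku)(iy)$ decay rapidly at $0$ and $\infty$. Differentiate in $\zeta$ and take the Fourier transform. With $q(\xi)=\int r'(t)e^{-i\xi t}dt$ this gives
\[
\int_0^\infty\big(i\xi y\,\alpha(y)+\beta(y)\big)\,q(\xi y)\frac{dy}y=0 .
\]
The function $q$ is bounded. The classical Whittaker integral gives $q(\pm\xi)\sim c_\pm\xi^{s\pm k/2}e^{-\xi}$ as $\xi\to\infty$, where $c_\pm$ is a nonzero multiple of $1/\Gamma(s\pm k/2)$. So the Mellin transforms $q_\pm(w)=\int_0^\infty q(\pm\xi)\xi^{w-1}d\xi$ satisfy $q_\pm(w+1)/q_\pm(w)\sim w$ as $w\to+\infty$. The last display yields
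\[
\pm i\,q_\pm(w+1)\int_0^\infty\alpha\,y^{-w-1}dy+q_\pm(w)\int_0^\infty\beta\,y^{-w-1}dy=0 .
\]
For large real $w$ these two equations are independent. Both integrals are entire in $w$, so they vanish identically, and $\alpha=\beta=0$. Thus $u$ has zero Cauchy data on the imaginary axis. As a real analytic solution of a second order elliptic equation, it vanishes.
\end{proof}

\section{On the transfer operator}\label{s:transfer}

\subsection{The operators}

To let $J$ act we double the space. Let $\hat V=V\oplus V$, and let $\sigma$ exchange the summands. For $M\in\Mat_m^+$ put
\[
\hat\tau(M)=\mathrm{diag}\big(\tau(M),\tau(JMJ)\big),\qquad \hat\tau(MJ)=\hat\tau(M)\sigma,
\]
and define $\hat\rho$ likewise. Then $\hat\tau(gMh)=\hat\rho(g)\hat\tau(M)\hat\rho(h)$ for nonnegative $g,M,h$ of determinants $\pm1,\pm m,\pm1$. On $\hat V$-valued functions, $\|_\tau$ and $\|$ refer to $\hat\tau$ and $\hat\rho$. Let $V_0\subset V$ and $\hat V_0\subset\hat V$ be the fixed spaces of $\rho(T)$ and $\hat\rho(T)$, with orthogonal projections $p_0$ and $\hat p_0$.

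Let $\Omega=\{\re z>-\frac12\}$ and $\cE=\{\frac12,0,-\frac12,-1,\dots\}$. Fix $\kappa\ge2$. Let $\cF$ be the Hilbert space of holomorphic $F:\Omega\to\hat V$ with
\[
\int_\Omega|F(z)|^2\,|z+1|^{-2\kappa}\,dx\,dy<\infty .
\]
We consider $\re s>1-\kappa/2$. Then $\cF$ contains every holomorphic function that is $O(1+|z+1|^{1-2\re s})$. Since $\kappa$ is arbitrary, every $s\in\C$ is covered. We use a half plane instead of Mayer's disc because $S_m$ contains the dilation $z\mapsto mz$. The continuation argument below is that of \cite{Ma91}.

\begin{lem}\label{ops}
Let $M$ be a nonnegative integer matrix of determinant $\pm m$.
\begin{enumerate}
\item $F\mapsto F\|_\tau MT$ is a holomorphic family of bounded operators on $\cF$.
\item If $c>0$, then $F\mapsto F\|_\tau MX$ continues from $\re s>\frac12$ to a meromorphic family of trace class operators on $\cF$. Its poles are simple and lie in $\cE$. Its residues map into the constants $\hat V_0$. For $s\notin\cE$ it maps every holomorphic function on $\Omega$ into $\cF$.
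\end{enumerate}
\end{lem}

\begin{proof}
If $c=0$, then $MT$ is an affine self-map of $\Omega$ with $|MTz+1|\asymp|z+1|$, and the first part follows. Let $c>0$. For $\re z>\frac12$ we have $(F\|_\tau M)(z)=z^{-2s}\phi(1/z)$, where
\[
\phi(t)=m^s(c+dt)^{-2s}F\Big(\frac{a+bt}{c+dt}\Big)\hat\tau(M).
\]
This function is holomorphic on a fixed neighborhood of the disc $|t-1|\le1$. There it is bounded by a constant times the supremum of $|F|$ on a compact subset of $\Omega$. This proves the first part.

For the second, write $\phi(t)=\sum_{j<r}\phi_jt^j+O(|t|^r)$ with $r\ge\kappa$. The remainder contributes a convergent series, bounded on $\Omega$. The $j$th term contributes the Lerch series $\phi_j\sum_{n\ge1}\hat\rho(T)^n(z+n)^{-2s-j}$. By Euler--Maclaurin summation on $\hat V_0$, and repeated summation by parts on its complement, this equals
\[
\phi_j\hat p_0\,\frac{(z+1)^{1-2s-j}}{2s+j-1}+O\big(|z+1|^{-2\re s-j}\big).
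\]
The error term is entire in $s$, and its bound is locally uniform in $s$. Thus the operator factors through the restriction from $\cF$ to the Bergman space of a relatively compact disc in $\Omega$. This restriction is of trace class.
\end{proof}

\begin{defn}
With the series (\ref{formal}), continued by Lemma~\ref{ops}, put
\[
F\cL_s=F\|\mathsf L,\qquad F\cA_s=F\|_\tau\mathsf A,\qquad F\cB_s=F\|_\tau\mathsf B .
\]
\end{defn}

Thus $\cL_s$ is Mayer's transfer operator:
\[
(F\cL_s)(z)=\sum_{n\ge1}(z+n)^{-2s}F\Big(\frac1{z+n}\Big)\hat\rho(JT^n).
\]

\begin{lem}\label{inter}
We have $\cA_s(1-\cL_s)=(1-\cL_s)\cB_s$. The operator $\cB_s$ preserves the constants $\hat V_0$ and acts on them by
\[
\hat C(s)=\sum_{A\in X_m}(a/d)^s\,\hat\tau(A)\Big|_{\hat V_0}.
\]
\end{lem}

\begin{proof}
For $\re s>\frac12$ the series and double series on both sides converge absolutely at each point of $\Omega$. So the identity follows from Lemma~\ref{lift} and analytic continuation. A constant $w\in\hat V_0$ satisfies $w\|(1-T)=0$, so $w\cB_s=w\|_\tau H_\infty T$. By Lemma~\ref{raney} the constant $w\|_\tau H_\infty$ is again annihilated by $1-T$.
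\end{proof}

\begin{lem}\label{trace}
For $\re s>3$ the operator $1-\cL_s$ is invertible, and
\[
-\tr\big(\cL_s'(1-\cL_s)^{-1}\cA_s\big)=\sum_{M\in T'\Mat_m^+T}t(M,s).
\]
The sum converges absolutely. Here, for reduced $M$,
\[
t(M,s)=-2\log x_M\,\big(\tr\tau(M)+\tr\tau(JMJ)\big)\frac{N(M)^{-s}}{1-N(M)^{-1}} .
\]
\end{lem}

\begin{proof}
Consider the two series $\sum_{j\ge1}\mathsf L^j$ and $JTGT+T'GT$. A matrix $M$ occurs at most once in each. If it occurs, then $a\le b,c\le d$ and $b,c\ge1$, and $M$ maps $\Omega$ into the disc $|w-1|\le1$. On $\Omega$ we have $|az+b|\ge\frac12$ and $|cz+d|\ge d/2$, hence $|\log Mz|\ll|cz+d|$. Therefore the operators
\[
F\mapsto F|_sM\qquad\text{and}\qquad F\mapsto\log(Mz)\,F|_sM
\]
factor through restriction to a fixed disc and have trace norm $O(d^{1-2\re s})$. There are $O(d^3)$ matrices with a given $d$. So both series converge absolutely in trace norm, with or without the logarithm. In particular $(1-\cL_s)^{-1}=\sum_{j\ge0}\cL_s^j$.

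Differentiation in $s$ multiplies the term $F\|JT^n$ of $\cL_s$ by $2\log(JT^nz)$. Lemma~\ref{lift} now gives
\[
-F\cL_s'(1-\cL_s)^{-1}\cA_s=\sum_M-2\log(Mz)\,F\|_\tau M,
\]
where $M$ runs through the terms of $JTGT+T'GT$. We apply the fixed point formula for the trace of a contracting composition operator (see \cite{Ma91}). It says that $F\mapsto(F\circ M)\,\omega$ has trace $\tr\omega(x)/(1-M'(x))$, where $x$ is the attracting fixed point. By cyclicity the trace is the same on $\cF$ as on the disc. The terms of $JTGT$ have negative determinant, so $\tr\hat\tau(M)=0$ for them. For the other terms $M'(x_M)=N(M)^{-1}$, and the trace is $t(M,s)$.
\end{proof}

By the analytic Fredholm theorem, $(1-\cL_s)^{-1}$ is meromorphic.

\subsection{Generalized period functions}

For period like $\psi$, holomorphic on the right half plane, put
\[
\hat\psi=(\psi,\psi|_sJ),\qquad F_\psi=\hat\psi\|T .
\]
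Then $\hat\psi\|J=\hat\psi$ and $\hat\psi\|U=0$. Since $TJ=JT'$, it follows that
\begin{equation}\label{recover}
F_\psi\|J=\hat\psi\|(1-T),\qquad F_\psi\|(1+J)=\hat\psi .
\end{equation}

\begin{lem}\label{fixed}
Let $\re s>0$, $s\ne\frac12$, $u\in S(\rho,s)$ and $F=F_{Pu}$. Then $F\in\cF$, $F\cL_s=F$ and $F(0)\sigma\hat p_0=0$.
\end{lem}

\begin{proof}
Put $\psi=Pu$. By dominated convergence $\zeta^{2s}\hat\psi(\zeta)$ has a limit $w$ as $\zeta\to+\infty$. So (\ref{recover}) gives $F(0)\sigma=w(1-\hat\rho(T))$, which proves the last assertion. Summation by parts now shows that, for this fixed $F$, the series defining $F\cL_{s'}$ converges locally uniformly for $\re s'>0$. At $s'=s$ its partial sums are $\hat\psi\|(T-T^{n+1})$, and these tend to $F$ on the positive axis. Thus $F=F\cL_s$, which lies in $\cF$ by Lemma~\ref{ops}.
\end{proof}

To treat the points of $\cE$ as well, we remove the poles of $\cL_s$. Let $\Pi$ be the projection $F\mapsto F(0)\hat p_0$ of $\cF$ onto $\hat V_0$. Put
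\[
\cQ_s=1-\Pi+\frac{\Pi}{\Gamma(2s-1)},\qquad \cD_s=(1-\cL_s)\cQ_s,\qquad \tilde\cB_s=\cQ_s^{-1}\cB_s\cQ_s .
\]
By Lemma~\ref{ops}, $\cD_s-1$ is a holomorphic family of trace class operators, and $\cB_s\cQ_s$ is holomorphic. By Lemma~\ref{inter}, the family $\tilde\cB_s=(1-\Pi)\cB_s\cQ_s+\Pi\hat C(s)$ is holomorphic too, and
\begin{equation}\label{AD}
\cA_s\cD_s=\cD_s\tilde\cB_s .
\end{equation}

\begin{defn}
The space $\cK(s_0)$ of \emph{generalized period functions} consists of the principal parts at $s_0$ of the meromorphic $\cF$-valued germs $F(s)$ for which $F(s)\cD_s$ is holomorphic.
\end{defn}

For $s_0\notin\cE$, the elements with a simple pole correspond to the fixed points of $\cL_{s_0}$. The others correspond to Jordan chains of the family $1-\cL_s$. By (\ref{AD}), the map $F(s)\mapsto F(s)\cA_s$ defines an endomorphism $\cA$ of $\cK(s_0)$. The following lemma is an equivariant form of the logarithmic residue theorem of Gohberg and Sigal \cite{GS71}.

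\begin{lem}\label{residue}
The space $\cK(s_0)$ has finite dimension. At $s_0$ the function $\tr(\cD_s'\cD_s^{-1}\cA_s)$ has at most a simple pole, with residue $\tr(\cA\,|\,\cK(s_0))$.
\end{lem}

\begin{proof}
Put $t=s-s_0$. Near $s_0$ the compression of $\cD_s$ to a suitable subspace of finite codimension is invertible. Apply block elimination, and then the Smith normal form to the remaining finite matrix. This gives
\[
\cD=\cU\Lambda\cV,\qquad \Lambda=1+\sum_{j=1}^r(t^{n_j}-1)\Pi_j .
\]
Here $\cU$ and $\cV$ are holomorphic, invertible and of the form $1+{}$trace class. The $\Pi_j$ are the projections onto orthonormal vectors $e_j$.

The map $F\mapsto F\cU$ identifies $\cK(s_0)$ with the span of the $t^{-i}e_j$, $1\le i\le n_j$. Put $a_j(s)=\tr(\Pi_j\,\cU^{-1}\cA\,\cU)$. The diagonal entry of $\cA$ at $t^{-i}e_j$ is $a_j(s_0)$, so the trace on $\cK(s_0)$ is $\sum_jn_ja_j(s_0)$. On the other hand, the product rule and $\cD^{-1}\cA=\tilde\cB\cD^{-1}$ give
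\[
\tr(\cD'\cD^{-1}\cA)=\tr(\cU'\cU^{-1}\cA)+\frac1t\sum_jn_ja_j(s)+\tr(\cV'\tilde\cB\cV^{-1}).
\]
The first and last terms are holomorphic.
\end{proof}

\section{Main result}\label{s:main}

Throughout this section $k$, $\rho$, $m$ and the Hecke kernel $\tau$ are arbitrary.

\subsection{Hecke operators for period like functions}

For period like $\psi$ define
\[
\psi\tilde\cH_\tau=\psi\|_\tau H=\sum_{B\in S_m}(\psi|_sB)\,\tau(B).
\]

\begin{prop}\label{hecke}
For every $s\in\C$ the operator $\tilde\cH_\tau$ preserves the period like functions, and on them $\tilde\cH_{\tau_1}\tilde\cH_{\tau_2}=\tilde\cH_{\tau_1*\tau_2}$. For $u\in S(\rho,s)$ we have $P(u\cH_\tau)=(Pu)\tilde\cH_\tau$.
\end{prop}

\begin{proof}
The first assertion follows from $HU=UH^*$. For the last one, note that $u[B]_\tau$ depends only on $\Gamma(1)B$. So Lemmas~\ref{chain} and~\ref{equiv} give, for $\zeta>0$,
\[
\int_0^{i\infty}\eta(u[A]_\tau,R_\zeta)=\sum_{B\in S_m\cap\Gamma(1)A}(Pu\|_\tau B)(\zeta).
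\]
Now sum over $A\in X_m$.

For the product formula we first observe the following. If $w_1,\dots,w_r$ are words in $T,T'$ whose intervals tile $[-\infty,0]$, then $\sum_i\psi\|w_i=\psi$. Indeed, for $r=1$ the word is empty. For $r>1$ the intervals of the words ending in $T$ tile $[-\infty,-1]$, and those of the words ending in $T'$ tile $[-1,0]$. By induction the two groups contribute $\psi\|T$ and $\psi\|T'$.

Fix $A\in X_{m_2}$ and a coset $\Gamma(1)C\subset\Mat_{m_1}A$. Consider the pairs $(B_1,B_2)\in S_{m_1}\times S_{m_2}$ with $B_2\in\Gamma(1)A$ and $B_1B_2\in\Gamma(1)C$. By Lemma~\ref{chain}, applied twice, the intervals $I_{B_1B_2}=B_2^{-1}I_{B_1}$ tile $[-\infty,0]$. Write $B_1B_2=wB$ as in Lemma~\ref{raney}. Then $I_{wB}=B^{-1}I_w\subset I_B$. Hence, for each $B\in S_{m_1m_2}\cap\Gamma(1)C$, the intervals $I_w$ of the associated words tile $[-\infty,0]$. Moreover
\[
\tau_1(B_1)\tau_2(B_2)=\rho(w)\,\tau_1(BA^{-1})\,\tau_2(A).
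\]
So these pairs contribute $\sum_B(\psi|_sB)\,\tau_1(BA^{-1})\tau_2(A)$ to $\psi\tilde\cH_{\tau_1}\tilde\cH_{\tau_2}$. Summing over $A$ and $\Gamma(1)C$ completes the proof.
\end{proof}

\textit{Remark.}
In (\ref{induced}) take $\Gamma=\Gamma_0(n)$, $k=0$ and $\chi=1$. Let $\varphi$ be the indicator function of $\Sigma=\{A\in\Mat_m;\ n\mid c,\ \gcd(a,n)=1\}$. Then
\[
[\psi\tilde\cH_\tau]_j=\sum_{B\in S_m}\ \sum_{i:\ \alpha_iB\alpha_j^{-1}\in\Sigma}\psi_i|_sB .
\]
For prime $m$ this is \cite[Proposition 5.10]{Mu06}. The product formula was known for $\Gamma(1)$ \cite{CZ93,Mu04}, and for the period functions of cusp forms for $\Gamma_0(n)$ \cite{FMM07}.

\subsection{Hecke operators for the transfer operator}

\begin{theorem}\label{main}
The operator $F\cA_s=\sum_{B\in S_m}F\|_\tau(BT+JBT)$ has the following properties.
\begin{enumerate}
\item[(a)] It is bounded on $\cF$ and extends the Hecke operator: $F_{Pu}\,\cA_s=F_{P(u\cH_\tau)}$ for $u\in S(\rho,s)$. Moreover $\cA_s(1-\cL_s)=(1-\cL_s)\cB_s$.
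\item[(b)] The series $\Xi_\tau$ continues meromorphically to $\C$, and
\[
\Xi_\tau(s)=-\tr\big(\cL_s'(1-\cL_s)^{-1}\cA_s\big)+\sum_{\substack{M\in\Mat_m\ \mathrm{reduced}\\ \tr M\le m+1}}\varepsilon(M)\,t(M,s).
\]
\item[(c)] For every $s_0\in\C$ the map $\tau\mapsto\cA$ is a representation of the algebra of Hecke kernels on $\cK(s_0)$. All poles of $\Xi_\tau$ are simple, and
\[
\Res_{s_0}\Xi_\tau=\begin{cases}\tr(\cA\,|\,\cK(s_0))&\text{if }s_0\notin\cE,\\ \tr(\cA\,|\,\cK(s_0))-\tr\hat C(s_0)&\text{if }s_0\in\cE.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (\ref{recover}) and $JHJ=H$ we have $F_\psi\cA_s=\hat\psi\|_\tau HT=F_{\psi\tilde\cH_\tau}$. Now apply Proposition~\ref{hecke} and Lemmas~\ref{ops} and~\ref{inter}.

(b) By Lemma~\ref{length}, $\Xi_\tau(s)$ is the sum of $t(M,s)$ over all reduced nonsplit $M$. By Lemmas~\ref{reduced} and~\ref{trace} this sum converges absolutely for $\re s>3$, and it differs from the trace by $\sum\varepsilon(M)t(M,s)$. The right hand side is meromorphic for $\re s>1-\kappa/2$, and $\kappa$ is arbitrary.

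(c) Let $F$ represent an element of $\cK(s_0)$. Since $1-T$ annihilates $\hat V_0$, we have
\[
F\|\big(1-(1+J)T\big)=(F\cD_s)\|(1-T),
\]
and this is holomorphic in $s$. The function $F\|(1+J)$ is $J$-invariant, so it has the form $\hat\psi$. Modulo functions holomorphic in $s$ we obtain $F\equiv\hat\psi\|T$, and hence $\psi\|U\equiv0$. The operator $\cA$ replaces $\psi$ by $\psi\|_\tau H$. The proof of the product formula in Proposition~\ref{hecke} applies unchanged to these congruences. It shows that we have a representation, in which the kernel $\rho$ acts as the identity.

By the product rule, cyclicity of the trace and Lemma~\ref{inter},
\begin{align*}
\tr(\cD_s'\cD_s^{-1}\cA_s)+\tr\big(\cL_s'(1-\cL_s)^{-1}\cA_s\big)
&=\tr(\cQ_s'\cQ_s^{-1}\cB_s)\\
&=-2\,\frac{\Gamma'}{\Gamma}(2s-1)\,\tr\hat C(s).
\end{align*}
The factor $-2(\Gamma'/\Gamma)(2s-1)$ has simple poles of residue $1$ on $\cE$ and no other poles. The finite sum in (b) is entire. So Lemma~\ref{residue} gives the assertion.
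\end{proof}

\textit{Remark.}
For $m\le2$ the finite sum is empty. For $m=1$ and $\tau=\rho$ we have $\mathsf A=1-(1-\mathsf L)(1-T)$. The operator $F\mapsto(F\cL_s')\|(1-T)$ exchanges the two summands of $\hat V$ and has trace zero. So (b) reduces to $Z'/Z=\partial_s\log\det(1-\cL_s)$.

\subsection{The Hecke module of generalized period functions}

Call $s_0$ \emph{regular} if $s_0\notin\cE$ and, in case $k\ne0$, also $s_0\pm k/2\notin\Z$. We recall the spectral theory that we need from \cite[Chapters 8--10]{He83} and \cite{Fi87}.

For $v\in V_0$ the Eisenstein series $E_v(z,s)=\sum_{g\in\langle\pm T\rangle\backslash\Gamma(1)}(y^sv)[g]_\rho$ continues meromorphically. Its constant term is $y^sv+y^{1-s}v\Phi(s)$, where
\begin{equation}\label{scatter}
\Phi(s)=\gamma(s)\sum_gc^{-2s}\rho(g)\,p_0,\qquad
\gamma(s)=\frac{e^{-i\pi k/2}\,2^{2-2s}\pi\,\Gamma(2s-1)}{\Gamma(s+\frac k2)\Gamma(s-\frac k2)} .
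\end{equation}
The sum contains one $g\in\Gamma(1)$ for each coprime bottom row with $1\le d\le c$. On $V_0$ one has $\Phi(s)\Phi(1-s)=1$. Let $s_0$ be regular, and let $n(s_0)$ be the multiplicity of $s_0(1-s_0)$ as an $L^2$-eigenvalue. Then:
\begin{itemize}
\item $S(\rho,s_0)=0$ unless $0<\re s_0<1$.
\item If $\re s_0\ge\frac12$, then $\ord_{s_0}Z=n(s_0)$. The matrix $\Phi$ has at most a simple pole at $s_0$, with residue of rank $n(s_0)-\dim S(\rho,s_0)$. It has no pole if $\re s_0=\frac12$.
\item If $\re s_0<\frac12$, then $\ord_{s_0}Z=n(s_0)-\ord_{s_0}\det\Phi$.
\end{itemize}

Let $\mathrm{Eis}(s_0)$ be the space of principal parts at $s_0$ of the functions $E_{v(s)}(\cdot,s)$, where $v(s)$ is a holomorphic germ with values in $V_0$. Such a principal part is determined by that of $v(s)\Phi(s)$. Indeed, a leading coefficient without constant term would be a cusp form orthogonal to all cusp forms. Unfolding the Eisenstein series gives
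\begin{equation}\label{EisHecke}
E_v\cH_\tau=E_{vC(s)},\qquad C(s)=\sum_{A\in X_m}(a/d)^s\tau(A).
\end{equation}
So $\mathrm{Eis}(s_0)$ is a Hecke module.

\begin{prop}\label{auto}
For regular $s_0$ there is an exact sequence of Hecke modules
\[
0\longrightarrow S(\rho,s_0)\longrightarrow\cK(s_0)\longrightarrow\mathrm{Eis}(s_0)\longrightarrow0 .
\]
In particular, for $\re s_0=\frac12$ and $s_0\ne\frac12$,
\[
\tr\big(\cH_\tau\,|\,S(\rho,s_0)\big)=-\Res_{s_0}\tr\big(\cL_s'(1-\cL_s)^{-1}\cA_s\big).
\]
\end{prop}

\begin{proof}
We first count dimensions. Put $e(s_0)=\dim\mathrm{Eis}(s_0)$. This is the sum of the pole orders in the Smith form of $\Phi$ at $s_0$. The functional equation gives $\ord_{s_0}\det\Phi=e(1-s_0)-e(s_0)$. The facts above, together with Theorem~\ref{main}(c) for $\tau=\rho$, yield
\begin{equation}\label{dim}
\dim\cK(s_0)=\ord_{s_0}Z=\dim S(\rho,s_0)+e(s_0).
\end{equation}

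The first map is $u\mapsto F_{Pu}/(s-s_0)$. It is well defined by Lemma~\ref{fixed}, injective by (\ref{recover}) and Lemma~\ref{inj}, and equivariant by Theorem~\ref{main}(a).

For $F=(f,h)\in\cK(s_0)$ let $\lambda(F)$ be the principal part of $\gamma(s)\,h(0)\,p_0$. This is well defined since $\gamma$ is holomorphic at $s_0$. By Lemma~\ref{fixed}, $\lambda$ vanishes on the image of $S(\rho,s_0)$.

For a holomorphic germ $v(s)$ with values in $V_0$, the germ $F^v=(v,0)(1-\cL_s)^{-1}$ defines an element of $\cK(s_0)$. For constant $v$ and $\re s>3$, expand the inverse as a geometric series. The second component comes from the words $JT^{n_1}\cdots JT^{n_j}$ with $j$ odd. Such a word equals $gJ$ with $g=T'^{\,n_1}T^{n_2}\cdots T'^{\,n_j}$, and it contributes $c^{-2s}v\rho(g)$ at $z=0$. By the Euclidean algorithm, each coprime bottom row with $1\le d\le c$ occurs exactly once. By (\ref{scatter}), continuation and linearity, $\lambda(F^v)$ is the principal part of $v(s)\Phi(s)$.

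Hence the image of $\lambda$ contains $\mathrm{Eis}(s_0)$, identified with its space of constant terms. By (\ref{dim}) the image is exactly this space, and the kernel is exactly $S(\rho,s_0)$. So $\cK(s_0)$ is spanned by the cusp forms and the $F^v$. Lemma~\ref{inter} gives
\[
F^v\cA_s=(v,0)\,\cB_s(1-\cL_s)^{-1}=F^{vC(s)} .
\]
Comparison with (\ref{EisHecke}) shows that $\lambda$ is equivariant. The last assertion follows from Theorem~\ref{main}, since $\mathrm{Eis}(s_0)=0$ on the critical line.
\end{proof}

\textit{Remark.}
This proof uses the Selberg trace formula only for the identity operator, through the divisor of $Z$. Theorem~\ref{main} also holds at the points that are not regular, such as $s_0=\frac12$. We do not give an automorphic description of $\cK(s_0)$ there.

\subsection{No extension by finitely many terms commutes}

Let $\mathcal M$ be the set of nonsingular integer matrices with coprime entries which map $\Omega$ into itself. We choose their sign so that $cz+d>0$ on $(-\frac12,\infty)$. Negative entries are allowed.

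\begin{theorem}\label{nogo}
Consider a finite sum $F\mapsto\sum_{M\in\mathcal M}(F|_sM)\,c_M$ with $c_M\in\mathrm{End}\,\hat V$. If it commutes with $\cL_s$ on $\cF$ for a single $s\notin\cE$, then $c_M=0$ whenever $|\det M|>1$.
\end{theorem}

\begin{proof}
We first pass to a formal identity. Take $F=w/(z-\xi)$, where $w\in\hat V$ and $\xi$ is nonreal and transcendental with $\re\xi<-\frac12$. Apply the two operators to $F$ in either order. By the Taylor expansion in Lemma~\ref{ops}, both results continue meromorphically to $\C\smallsetminus(-\infty,-\frac12]$. There the term belonging to $M\in\mathcal M$ has one pole, at $M^{-1}\xi$, and different matrices give different poles. Comparing residues shows that the formal sums
\[
C=\sum_M c_M\,M\qquad\text{and}\qquad L=\sum_{n\ge1}\hat\rho(JT^n)\,JT^n
\]
commute. The part of $C$ with $|\det M|>1$ commutes with $L$ separately. Replace $C$ by this part, and suppose that $C\ne0$.

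The symmetric matrix $g=JT$ has the eigenvalue $\omega=(1+\sqrt5)/2$, with a positive unit eigenvector $e$. Put $\nu(M)=e^{\mathrm{tr}}Me$. Each $M\in\mathcal M$ preserves the cone of columns $(x,y)^{\mathrm{tr}}$ with $y>0$ and $x>-y/2$. The functional $e^{\mathrm{tr}}$ is positive on this cone. Since $JT^n=g+(n-1)\Matrix0001$, it follows that $\nu(M)>0$, and that $\nu(JT^nM)$ and $\nu(MJT^n)$ increase strictly with $n$. Both equal $\omega\nu(M)$ for $n=1$. The \emph{lowest part} of a formal sum consists of its terms with least $\nu$. An \emph{orbit} means an orbit under conjugation by the powers of $g$.

The integer matrices commuting with $g$ form the ring $\Z[g]$. Write $C=C_0+C_1$, with $C_0$ supported on $\Z[g]$ and $C_1$ supported outside it. Write $L=L_0+L_1$ with $L_0=\hat\rho(g)\,g$. Outside $\Z[g]$ we have
\begin{equation}\label{comm}
[L_0,C_1]+[L_1,C_1]=-[L_1,C_0].
\end{equation}

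Suppose $C_1\ne0$, and let $C_1^{\mathrm{low}}$ be its lowest part. A matrix outside $\Z[g]$ commutes with no nontrivial power of $g$, so its orbit is a copy of $\Z$. The two ends of the support of $C_1^{\mathrm{low}}$ in such an orbit produce two terms of $[L_0,C_1^{\mathrm{low}}]$ which cannot cancel. So $[L_0,C_1^{\mathrm{low}}]$ is nonzero, and it is the lowest part of the left side of (\ref{comm}). Its support meets no orbit in exactly one point.

Suppose $C_0\ne0$. Since $\nu(x+yg)=x+y\omega$, the lowest part of $C_0$ is supported on a single matrix $\beta$. Put $h=JT^2$. If $\beta h=g^jh\beta g^{-j}$, then $g^{-j}\beta\in\Z[g]$ commutes with $h$, so it is scalar. Its entries are coprime, which forces $|\det\beta|=1$, and this was excluded. Thus $h\beta$ and $\beta h$ lie in different orbits. Now $\nu$ is multiplicative when one factor lies in $\Z[g]$. So these two matrices form the support of the lowest part of the right side of (\ref{comm}).

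Therefore (\ref{comm}) is impossible, whether one or both of $C_0,C_1$ are nonzero.
\end{proof}

\end{document}
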